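\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\N{{\mathbb{N}}}
\newcommand\T{{\mathbb{T}}}
\newcommand\E{{\mathbb{E}}}
\newcommand\ord{{\mathrm{ord}}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Erd\H{o}s--Graham problem in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_G(h)$ be the largest finite exact order of a weak basis of order at most $h$ in an infinite group $G$, not necessarily abelian or amenable. We prove that either $x_G(h)=h^2/3+O(h)$ or $x_G(h)=O_G(h\log^2h)$, and that the approximate characters of $G$ decide which case occurs. A finitely presented group is of the first kind if and only if it has an unbounded quasimorphism. We also obtain the asymptotically sharp bound for the exponent of a vertex-transitive digraph in terms of its diameter, and show that Grekos' function is at most $3h$ in every infinite group.
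\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $G$ be a group, written multiplicatively. For $A\subset G$, we denote by $A^h$ the set of products of exactly $h$ elements of $A$. We write $A\sim B$ when $A$ and $B$ differ by a finite set.

Suppose that $G$ is infinite. The set $A$ is a \textit{basis} if $A^k\sim G$ for some $k\ge1$, and the least such $k$ is its \textit{exact order} $\ord^*_G(A)$. It is a \textit{weak basis} of order at most $h$ if $A\cup A^2\cup\dots\cup A^h\sim G$. The two notions are compared by the function
\[
x_G(h)=\sup\{\ord^*_G(A): A\text{ is a basis and a weak basis of order at most }h\}.
\]

Erd\H{o}s and Graham \cite{eg} introduced this function for the semigroup $\N$ and showed that its growth is quadratic. They conjectured \cite{eg2} that $x_\N(h)/h^2$ has a limit. After work of Grekos and Nash (see the survey \cite{grekos}), Plagne \cite{p} obtained
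\begin{equation}\label{eq:plagne}
\left\lfloor\frac{h(h+4)}3\right\rfloor\le x_\N(h)\le\frac{h(h+1)}2+\left\lceil\frac{h-1}3\right\rceil .
\end{equation}

Lambert, L\^e and Plagne \cite{llp} took the problem to abelian groups. There $x_G(h)$ equals $X_G(h)$, the supremum of the finite exact orders that can result from deleting one element from a basis of exact order at most $h$. They found that the growth is at least quadratic when $G$ maps onto $\Z$, and linear when $G$ has prime exponent. Finiteness for all abelian groups was left open. It was proved by Bienvenu, Girard and L\^e \cite{bgl}, with the bound $O(h^3)$.

These results raise two questions: how large can $x_G$ be, and which property of $G$ governs its growth? The existing upper bounds use commutativity, Kneser's theorem or an invariant mean, and so do not reach general groups.

\subsection{Our work}
We answer both questions for all groups. Let $\T=\R/\Z$, and let $\|\cdot\|$ be the distance to $0$ in $\T$. For $\eta>0$, an \textit{$\eta$-character} of $G$ is a map $\chi:G\to\T$ such that $\chi(1)=0$ and
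\[
\|\chi(x)+\chi(y)-\chi(xy)\|\le\eta\qquad(x,y\in G).
\]
A subset of $\T$ is \textit{$\eta$-dense} if every point of $\T$ is within $\eta$ of one of its elements. We call $G$ \textit{$\eta$-narrow} if no $\eta$-character of $G$ has an $\eta$-dense image, and \textit{wide} if it is not $\eta$-narrow for any $\eta>0$. Implied constants are absolute unless a subscript indicates otherwise.

Our main result is the following dichotomy.

\begin{theorem}\label{th:main}
Let $G$ be an infinite group and $h\ge2$.
\begin{enumerate}[(i)]
\item If $G$ is wide, then $x_G(h)=h^2/3+O(h)$.
\item If $G$ is $\eta$-narrow, then $x_G(h)=O(\eta^{-2}h\log^2h)$.
\end{enumerate}
\end{theorem}

Thus $x_G(h)/h^2$ converges in every infinite group, the limit is $1/3$ or $0$, and an intermediate growth such as $h^{3/2}$ never occurs. In two large classes of groups, wideness is a familiar condition. Recall that a \textit{quasimorphism} is a map $\varphi:G\to\R$ for which $\varphi(xy)-\varphi(x)-\varphi(y)$ is bounded.

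\begin{theorem}\label{th:wide}
\begin{enumerate}[(i)]
\item A finitely presented group is wide if and only if it has an unbounded quasimorphism.
\item An amenable group $G$ is wide if and only if $G/[G,G]$ has infinite exponent. If this exponent is $m<\infty$, then $G$ is $\frac1{5m}$-narrow.
\end{enumerate}
\end{theorem}

For instance, non-elementary hyperbolic groups have unbounded quasimorphisms \cite{ef}. They therefore satisfy $x_G(h)\sim h^2/3$, even when they have no nontrivial abelian quotient. The groups $\mathrm{SL}_n(\Z)$ with $n\ge3$ have none \cite{bm}, so that $x_G(h)=O_n(h\log^2h)$.

The upper bound in Theorem \ref{th:main} (i) needs no hypothesis on the group, which may even be finite. Its proof is elementary and uses no notion of density.

\begin{theorem}\label{th:upper}
Let $A$ be a subset of a group $G$ such that $A\cup\dots\cup A^h=G$ and $A^k=G$ for some $k\ge1$. Then $A^K=G$ for some $K\le h^2/3+O(h)$. Likewise, $x_\N(h)\le h^2/3+O(h)$.
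\end{theorem}

Together with \eqref{eq:plagne}, the last assertion gives the limit $1/3$ in the original conjecture. We claim no priority for this case: we recall that a machine-assisted proof of the limit in $\N$ (Problem 336 in Bloom's list of Erd\H{o}s problems) was announced in 2026, though we have not been able to consult it.

There is a consequence for finite digraphs. A digraph is \textit{primitive} if, for some $K\ge1$, every ordered pair of vertices is joined by a walk of length exactly $K$. The least such $K$ is its \textit{exponent}. Neufeld \cite{neufeld} and Shen \cite{shen} proved that the exponent of a primitive digraph of diameter $D$ is at most $D^2+1$.

\begin{theorem}\label{th:digraph}
A finite primitive vertex-transitive digraph of diameter $D\ge2$ has exponent at most $D^2/3+O(D)$, and the constant $1/3$ is best possible. If a perfect group of automorphisms acts transitively on the vertices, then the exponent is $O(D\log^2D)$.
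\end{theorem}

Lastly, we consider the deletion of an element from a basis $A$ with $A^h\sim G$. Let $E_G(h)$ be the largest possible number of $a\in A$ for which $A\setminus\{a\}$ is not a basis. Grekos' function $S_G(h)$ is the least $s$ such that, for each such $A$, we have $\ord_G^*(A\setminus\{a\})\le s$ for all but finitely many $a\in A$. The bound $S_G(h)\le2h$ was proved for $\N$ by Cassaigne and Plagne \cite{cp}, and for abelian groups in \cite{llp} by means of amenability. A linear bound turns out to hold without amenability. On the other hand, the identity $X_G=x_G$ fails in general.

\begin{theorem}\label{th:removal}
\begin{enumerate}[(i)]
\item Let $G$ be an infinite group and $A^h\sim G$. Then $(A\setminus\{a\})^{3h}=G$ for all but at most $2h^2+3h$ elements $a\in A$. In particular, $S_G(h)\le3h$ and $E_G(h)\le2h^2+3h$.
\item For $G=\mathrm{SO}(3)$, we have $X_G(5)=\infty$.
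\end{enumerate}
\end{theorem}

We do not determine the linear term in Theorem \ref{th:main} (i), and we do not know whether the logarithms in Theorem \ref{th:main} (ii) are needed.

Section \ref{sec:prelim} reduces the study of exact orders to a question about sums of two-element sets of integers. Section \ref{sec:x} contains the proofs of Theorems \ref{th:upper} and \ref{th:main}. Theorems \ref{th:wide} and \ref{th:digraph} are proved in Section \ref{sec:wide}, and Theorem \ref{th:removal} in Section \ref{sec:s}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some observations}
As in \cite{llp}, one extra factor removes the finitely many exceptions.

\begin{lemma}\label{lem:whole}
Let $G$ be an infinite group. If $A^k\sim G$, then $A^{k+1}=G$. If $A$ is a weak basis of order at most $h$, then $A\cup\dots\cup A^{h+1}=G$.
\end{lemma}

\begin{proof}
For every $x\in G$, the infinite set $xA^{-1}$ meets every cofinite set.
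\end{proof}

We call a set $\{i,t\}$ of positive integers a \textit{link} of $A$ if $A^i\cap A^t\neq\emptyset$. Erd\H{o}s and Graham \cite{eg} bounded exact orders by adding copies of a link. We shall do the same with several different links. Throughout, a \textit{family} is a finite sequence, with repetitions allowed.

\begin{lemma}\label{lem:links}
Let $U=A\cup\dots\cup A^h$, and let $P_1,\dots,P_r$ be a family of links. If the sumset $P_1+\dots+P_r$ contains $K-h,\dots,K-1$, then $A^K$ contains a translate of $U$.
\end{lemma}

\begin{proof}
Choose $z_j\in\bigcap_{i\in P_j}A^i$. The element $z=z_1\cdots z_r$ lies in $A^n$ for every $n\in P_1+\dots+P_r$. Hence $zA^i\subset A^{K-i}A^i=A^K$ for $1\le i\le h$.
\end{proof}

A family of elements of $\Z/a\Z$ is \textit{complete} if every element of $\Z/a\Z$ is the sum of a subfamily, possibly empty. Changing the sign of a term translates the set of subsums, so it does not affect completeness.

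\begin{lemma}\label{lem:trivial}
If $\Delta$ generates $\Z/a\Z$, then there is a complete family of at most $a-1$ elements of $\Delta$.
\end{lemma}

\begin{proof}
As long as the set of subsums is proper, it is not invariant under some $\delta\in\Delta$, and appending $\delta$ enlarges it.
\end{proof}

\subsection{An Erd\H{o}s--Graham type criterion}
The next lemma supplies many small links. In its proof, the fact that the powers of $A$ commute as sets replaces the commutativity of $G$.

\begin{lemma}\label{lem:connected}
Let $h\ge2$. Suppose either that $A$ satisfies the hypotheses of Theorem \ref{th:upper} in a group $G$, or that $A$ is a basis and a weak basis of order at most $h$ of $\N$. Then the graph on $\{2,\dots,h+1\}$ whose edges are the links of $A$ is connected.
\end{lemma}

\begin{proof}
Otherwise $\{1,\dots,h\}$ splits into nonempty sets $I$ and $J$ such that $S=\bigcup_{i\in I}A^i$ and $T=\bigcup_{j\in J}A^j$ satisfy $SA\cap TA=\emptyset$.

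In the case of a group, $SAA^{-1}$ is disjoint from $T$, and hence contained in $S$. Since $SA^n=A^nS$, we get
\[
SA^{n+1}A^{-1}=A^nSAA^{-1}\subset A^nS=SA^n .
\]
Therefore $SA^n\cap TA^n=\emptyset$ implies $SA^{n+1}\cap TA^{n+1}=\emptyset$. By induction, $SA^k$ and $TA^k$ are disjoint, although both are equal to $G$.

In the case of $\N$, fix $a,b\in A$. If $x\in S$ is large, then $x+a-b$ lies in $S\cup T$ and not in $T$, so it lies in $S$. As $A$ is a basis, $1$ is a sum of finitely many differences $a-b$. Hence $x+1\in S$ for all large $x\in S$, and the infinite set $S$ is cofinite. The same holds for $T$, a contradiction.
\end{proof}

\section{The function $x_G$}\label{sec:x}

\subsection{General bounds}
By Lemmas \ref{lem:links} and \ref{lem:connected}, Theorem \ref{th:upper} reduces to the following statement, in which an edge is regarded as a two-element set of integers.

\begin{proposition}\label{prop:graph}
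Let $H\ge3$. In any connected graph on $\{2,\dots,H\}$, there is a family of edges whose sumset contains $H$ consecutive integers, all at most $H^2/3+O(H)$.
\end{proposition}

An edge $\{i,t\}$ with $i<t$ has \textit{height} $i$ and \textit{length} $t-i$. A family of edges \textit{covers $\Z/b\Z$ below $M$} if every class modulo $b$ contains an element of its sumset which is at most $M$.

We first show that Lemma \ref{lem:trivial} can be improved by a factor of $3$, unless $\Delta$ is very special.

\begin{lemma}\label{lem:inverse}
Let $\Delta$ generate $\Z/a\Z$. Then one of the following holds.
\begin{enumerate}[(i)]
\item There is a complete family of at most $a/3+O(1)$ elements of $\Delta$.
\item There are a divisor $b\ge12$ of $a$ and an element $u\in\Delta$, invertible modulo $b$, such that $\Delta\subset\{0,\pm u,\pm2u\}$ modulo $b$. Moreover, the subsums of some family of at most two elements of $\Delta$ contain a coset of $b\Z/a\Z$.
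\end{enumerate}
\end{lemma}

\begin{proof}
Call an element \textit{short} if it has the form $\delta$ or $\delta\pm\delta'$ with $\delta,\delta'\in\Delta$. If $w$ is short, then the subsums of at most two elements of $\Delta$ contain a translate of $\{0,w\}$. Put $b=a/2$ if $\Z/a\Z$ has a short element of order $2$, and $b=a$ otherwise. The last assertion of (ii) then holds. We now work in $\Z/b\Z$, since a complete family of $a/3+O(1)$ terms in this group gives (i). We shall use that $n+b/n\le b/3+3$ for $3\le n\le b/3$.

If $b<12$, then (i) follows from Lemma \ref{lem:trivial}. If $\Z/b\Z$ has a short element of order $2$, then $b=a/2$, and Lemma \ref{lem:trivial}, applied to the quotient by this element, shows that $2+a/4$ terms suffice. Similarly, if some $\delta\in\Delta$ has order $n\in[3,b/3]$, then $n+b/n$ terms suffice. Assume that none of these situations occurs. Every nonzero element of $\Delta$ then has order $b$ or $b/2$. Since $\Delta$ generates, at least one has order $b$.

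Let $u\in\Delta$ be any element of order $b$, and let $\delta\in\Delta$. Up to sign, $\delta=ju$ with $0\le j\le b/2$. Put $j'=b-2j$.

\smallskip
\noindent\textit{Case 1:} $3\le j\le b/3$. Then $j-1$ copies of $u$ and $\lceil b/j\rceil-1$ copies of $\delta$ form a complete family, and (i) holds.

\smallskip
\noindent\textit{Case 2:} $j>b/3$ and $j'\ge3$. Note that $j'<b/3$. Let $N=\lceil(b-j)/j'\rceil$. The subsums of $2N+1$ copies of $ju$ are $-nj'u$ and $(j-nj')u$ for $0\le n\le N$. After appending $j'-1$ copies of $u$, we obtain $\ell u$ for all integers $\ell\in[j-b,0]\cup[0,j]$. This complete family has $2N+j'\le b/j'+j'+3$ terms, and again (i) holds.

\smallskip
Suppose that neither case occurs for any pair $u,\delta$. The values $j'=0$ and $j'=2$ would give a short element of order $2$. Hence for every pair we have $j\le2$ or $j'=1$, that is,
\[
\delta\in\{0,\pm u,\pm2u\}\quad\text{or}\quad u=\pm2\delta .
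\]
If some $u$ satisfies the first alternative for all $\delta$, we have (ii). If not, two applications of the second alternative give $u=\pm4u'$ with $u,u'\in\Delta$ of order $b$. This is an instance of Case 1, a contradiction.
\end{proof}

In the special situation (ii), we have to take the heights of the edges into account.

\begin{lemma}\label{lem:cycle}
Let $b\ge12$ and $g\ge0$ be integers, and let $u$ be invertible modulo $b$. Consider a connected graph on $\{g,\dots,g+b-1\}$ in which all lengths are congruent to $\pm u$ or $\pm2u$ modulo $b$, and some edge $R$ has length congruent to $\pm u$. Then some family of edges covers $\Z/b\Z$ below $(g+b)^2/3+O(g+b)$.
\end{lemma}

\begin{proof}
We may assume that $0<u<b/2$. The possible lengths are $u$, $2u$, $b-u$ and $b-2u$. We give them the \textit{weights} $1$, $2$, $-1$ and $-2$, so that an edge of weight $\eps$ has length $\eps u$ modulo $b$.

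Suppose that $P$ is an edge of weight $\eps>0$, that $Q$ is an edge of weight $-k<0$ and length $v=b-ku$, and that both have height at most $p$. Take $\lfloor v/\eps\rfloor$ copies of $P$ and $u$ copies of $Q$. The least element $s_0$ of their sumset is at most $(u+v)p$. The sumset contains the integers
\[
s_0+j\eps u\quad(0\le j\le v/\eps),\qquad s_0+jv\quad(0\le j\le u),
\]
none of which exceeds $s_0+uv$. Modulo $b$ they have the form $s_0+nu$, where $n$ takes the values $j\eps$ and $-jk$. These values and their successors fill the interval $[-ku,v]$, whose length is $b$. So, after appending $R$, we cover $\Z/b\Z$ below
\begin{equation}\label{eq:pair}
(u+v)p+uv+g+b\le\frac{(u+v+p)^2}3+g+b .
\end{equation}
Here we used that $uv\le\sigma^2/4$ for $\sigma=u+v$, together with the identity
\[
\sigma p+\frac{\sigma^2}4=\frac{(\sigma+p)^2}3-\frac{(\sigma-2p)^2}{12}.
\]

To find suitable edges, label the vertex $g+s$ by $s\in\Z/b\Z$, and arrange the labels on a circle so that $s$ is followed by $s+u$. Call the space between them the \textit{gap} $s$. Every edge joins vertices one or two steps apart, and so passes over one or two gaps. The edges that can pass over the gap $s$ are
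\[
\{s,s+u\},\qquad\{s,s+2u\},\qquad\{s-u,s+u\}.
\]
Since the graph is connected, there is at most one gap over which no edge passes.

\smallskip
\noindent\textit{Case 1:} $u=1$. An edge over the gap $1$ or $2$ has positive weight, and both its ends are at most $g+4$. Then $b$ copies of it, together with $R$, cover $\Z/b\Z$ below $bg+O(g+b)$. This suffices, as $bg\le(g+b)^2/4$.

\smallskip
\noindent\textit{Case 2:} $u\ge2$, and no edge of weight $-2$ has height at most $g+u+1$. The gaps $0,1,-u,1-u$ are distinct. Hence there is $s\in\{0,1\}$ such that edges pass over both gaps $s$ and $s-u$. The pairs $\{s-u,s+u\}$ and $\{s-2u,s\}$ have weight $-2$ and heights $g+u+s$ and $g+s$, so they are not edges. Nor is $\{s,s+2u\}$ when $s+2u=b$. It follows that an edge $P$ over the gap $s$ has positive weight and height $g+s$, and that the edge $Q$ over the gap $s-u$ has weight $-1$ and height $g+s$. We conclude by \eqref{eq:pair}, with $u+v=b$ and $p=g+1$.

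\smallskip
\noindent\textit{Case 3:} some edge $Q$ of weight $-2$ has height at most $g+u+1$. Suppose first that $3u+1<b$. An edge $P$ over the gap $u$ or $u+1$ has positive weight and height at most $g+u+1$. We conclude by \eqref{eq:pair}, with $u+v=b-u$ and $p=g+u+1$.

If $3u+1\ge b$, then both ends of $Q$ are at most $g+b-u+1\le g+2b/3+2$. So $\lfloor b/2\rfloor$ copies of $Q$, together with $R$, cover $\Z/b\Z$ below $b^2/3+bg/2+O(g+b)$. This suffices too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
Let $\{2,2+a\}$ be an edge containing the vertex $2$, and let $\Delta$ be the set of all lengths modulo $a$. There is a path from $2$ to $3$, so $\Delta$ generates $\Z/a\Z$. We claim that some family of edges covers $\Z/a\Z$ below $H^2/3+O(H)$.

In case (i) of Lemma \ref{lem:inverse} this is clear, since $a\le H$ and all vertices are at most $H$. In case (ii), put $g=H-b+1$. Send each vertex to the integer of $[g,H]$ congruent to it modulo $b$, and discard the loops so created. The resulting graph satisfies the hypotheses of Lemma \ref{lem:cycle}. No vertex has been decreased, so the corresponding edges of the original graph also cover $\Z/b\Z$ below $H^2/3+O(H)$. By the last assertion of (ii), at most two further edges give the claim.

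By Lemma \ref{lem:trivial}, we can also cover $\Z/a\Z$ below $aH$. Hence some family covers it below an integer $M\ge0$ that satisfies both $M\le H^2/3+O(H)$ and $M\le aH$. Append $2H$ copies of $\{2,2+a\}$ to this family. Each integer $n\in[M,M+H)$ can be written as $s+ja$, with $s$ in the old sumset and $0\le j\le2H$. Therefore $4H+n$ belongs to the new sumset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
We may assume that $h\ge2$. Apply Proposition \ref{prop:graph}, with $H=h+1$, to the graph of Lemma \ref{lem:connected}. By Lemma \ref{lem:links}, there is $K\le h^2/3+O(h)$ such that $A^K$ contains a translate of $A\cup\dots\cup A^h$. This translate is $G$ in the case of a group, and is cofinite in the case of $\N$.
\end{proof}

\subsection{The wide case}
For the lower bound we transport an arc of $\T$ to $G$. The arc comes from the classical L-shaped tile for two generators of a cyclic group. Such pairs of generators also give the lower bound in \eqref{eq:plagne}.

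\begin{lemma}\label{lem:arc}
Let $n\ge1$ and $g=3n^2+2n$. There is an integer $\alpha$ such that every element of $\Z/g\Z$ is a sum of at most $3n-1$ terms equal to $\alpha$ or $\alpha+1$. Consequently, the arc $I=[\alpha/g,(\alpha+1)/g]$ satisfies $I\cup2I\cup\dots\cup(3n)I=\T$, where $iI$ is the $i$-fold sumset.
\end{lemma}

\begin{proof}
The lattice $L$ generated by $(2n,-n)$ and $(-n,2n+1)$ has index $g$ in $\Z^2$. The coordinate sums $n$ and $n+1$ of these vectors are coprime, so $(-1,1)$ generates $\Z^2/L$. Thus there is an isomorphism $\Z^2/L\to\Z/g\Z$ sending $(1,0)$ and $(0,1)$ to consecutive classes $\alpha$ and $\alpha+1$.

In a given class modulo $L$, choose $(x,y)\in\N^2$ with $x+y$ minimal. None of the vectors $(2n,-n)$, $(-n,2n+1)$, $(n,n+1)$ can be subtracted from it without leaving $\N^2$. So $x\le2n-1$, $y\le2n$, and either $x\le n-1$ or $y\le n$. Hence $x+y\le3n-1$. The last assertion follows, since the arcs $j/g+I$ cover $\T$.
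\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (i)]
The upper bound follows from Lemma \ref{lem:whole} and Theorem \ref{th:upper}. For the lower bound, assume that $h\ge3$, and apply Lemma \ref{lem:arc} with $n=\lfloor h/3\rfloor$. Take $\eta>0$ so small that
\begin{equation}\label{eq:eta}
(g-1)(1/g+4g\eta+2\eta)<1-2\eta .
\end{equation}
Let $\chi$ be an $\eta$-character with $\eta$-dense image, and let $A$ be the set of $x\in G$ such that $\chi(x)$ is within $2g\eta$ of $I$.

We claim that if $1\le i\le g$ and $\chi(x)\in iI$, then $x\in A^i$. Write $\chi(x)=\theta_1+\dots+\theta_i$ with $\theta_j\in I$. For $j<i$, choose $a_j$ with $\|\chi(a_j)-\theta_j\|\le\eta$, and define $a_i$ by $x=a_1\cdots a_i$. Then $\|\chi(a_i)-\theta_i\|\le2(i-1)\eta$, so all the $a_j$ lie in $A$.

By the claim, $A$ is a weak basis of order at most $3n\le h$, and $A^g=G$. On the other hand, $\chi(A^{g-1})$ lies in an arc whose length is the left side of \eqref{eq:eta}, so it is not $\eta$-dense. Thus $A^{g-1}\ne G$, and Lemma \ref{lem:whole} gives $\ord_G^*(A)\ge g-1\ge h^2/3-O(h)$.
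\end{proof}

\subsection{The narrow case}
Here the word length with respect to $A$ will produce approximate characters, unless the lengths of the links are well spread. To exploit this spreading, we need to pass from information about each frequency to information on average.

\begin{lemma}\label{lem:gap}
Let $\Delta,\Xi\subset\Z/a\Z$. Suppose that for every $\xi\in\Xi$ there is $\delta(\xi)\in\Delta$ with $\|\xi\delta(\xi)/a\|>\eta$. Put $n=\lfloor8\log(2a)\rfloor+1$. Then for every probability measure $\nu$ on $\Xi$, there is $\delta\in\Delta$ such that
\[
\sum_{\xi\in\Xi}\nu(\xi)\|\xi\delta/a\|^2>\frac{\eta^2}{8n}.
\]
\end{lemma}

\begin{proof}
Suppose not. Choose $\xi_1,\dots,\xi_n$ with law $\nu$ and $\eps_1,\dots,\eps_n$ uniformly in $\{0,1\}$, all independently. Let $t_{ij}\in(-1/2,1/2]$ represent $\xi_i\delta(\xi_j)/a$, and put
\[
N_j=\sum_{i\ne j}(\eps_i-1/2)t_{ij}.
\]
For $i\ne j$, our assumption gives $\E t_{ij}^2\le\eta^2/(8n)$. Hence $\E N_j^2\le\eta^2/32$. Call $j$ \textit{bad} if $|N_j|\ge\eta/2$, an event of probability at most $1/8$. By Markov's inequality, we can fix $\xi_1,\dots,\xi_n$ so that at least half of the vectors $\eps\in\{0,1\}^n$ have at most $n/4$ bad indices.

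The sum $s=\sum_i\eps_i\xi_i\in\Z/a\Z$ determines the points
\[
y_j=\frac{s\,\delta(\xi_j)}a-\frac12\sum_{i\ne j}t_{ij}=\eps_jt_{jj}+N_j\in\T .
\]
If $j$ is not bad, then $\eps_j=0$ if and only if $\|y_j\|<\eta/2$, because $\|t_{jj}\|>\eta$. So half of $\{0,1\}^n$ is covered by $a$ Hamming balls of radius $n/4$, one for each value of $s$. By Hoeffding's inequality, such a ball has at most $2^ne^{-n/8}$ points. This gives $n\le8\log(2a)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:narrow}
Let $G$ be an $\eta$-narrow group, finite or infinite, and let $h\ge2$. If $A\cup\dots\cup A^h=G$ and $A^k=G$ for some $k\ge1$, then $A^K=G$ for some $K=O(\eta^{-2}h\log^2h)$.
\end{proposition}

\begin{proof}
The trivial character shows that $\eta<1/2$. Let $d(x)$ be the least $i\ge1$ with $x\in A^i$, and put $a=d(1)\le h$. If $a=1$, then $A^h=G$, so assume that $a\ge2$. The prefixes of a shortest word for $1$ show that $d$ takes all the values $1,\dots,a$. Let
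\[
\Delta=\{d(x)+d(y)-d(xy)\bmod a:\ x,y\in G\}.
\]
This set generates $\Z/a\Z$. Indeed, otherwise $d$ would induce a surjective homomorphism $G\to\Z/q\Z$ for some $q>1$. It would be equal to $1$ on $A$, and hence constant on $A^k=G$.

Let $\Xi$ be the set of $\xi\in\Z/a\Z$ such that $\|\xi\delta/a\|>\eta$ for some $\delta\in\Delta$. If $\xi\notin\Xi$ has order $q$, then $x\mapsto\xi d(x)/a$ is an $\eta$-character whose image is the subgroup of order $q$ of $\T$. As $G$ is $\eta$-narrow, this forces $q<1/(2\eta)$.

We now construct a family of elements of $\Delta$ and a random subsum $Z$ of it such that
\begin{equation}\label{eq:fourier}
\sum_{\xi\ne0}\left|\E e^{2\pi i\xi Z/a}\right|<1 .
\end{equation}
The variable $Z$ will be a sum of independent parts of two types.

First, for each divisor $q$ of $a$ with $2\le q<1/(2\eta)$, take at most $q-1$ elements of $\Delta$ forming a complete family modulo $q$. Select one subsum in each class modulo $q$, and choose uniformly among these. This uses $O(\eta^{-2})$ terms in all, and makes the Fourier coefficient in \eqref{eq:fourier} vanish for every nonzero $\xi\notin\Xi$.

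Second, choose $\delta_1,\delta_2,\ldots\in\Delta$ in turn. Each is used twice, and each copy enters $Z$ with probability $1/2$. After $\ell$ choices, the contribution of $\Xi$ to \eqref{eq:fourier} is at most
\[
W_\ell=\sum_{\xi\in\Xi}\ \prod_{j=1}^\ell\cos^2(\pi\xi\delta_j/a).
\]
If $W_\ell\ge1$, apply Lemma \ref{lem:gap} to the measure proportional to the terms of this sum. Since $\cos^2(\pi t)\le1-4\|t\|^2$, we find $\delta_{\ell+1}$ with $W_{\ell+1}\le(1-\eta^2/(2n))W_\ell$. As $W_0\le a$, we reach \eqref{eq:fourier} with a total of $r=O(\eta^{-2}\log^2a)$ terms.

By Fourier inversion, $Z$ takes every value in $\Z/a\Z$, so our family is complete. Each of its terms is, modulo $a$, the length of a link $\{d(xy),d(x)+d(y)\}\subset[1,2h]$. These $r$ links cover $\Z/a\Z$ below $2hr$. Let $z$ be the element associated with them in the proof of Lemma \ref{lem:links}. Because $1\in A^a$, we have $z\in A^m$ for every $m\ge2hr$. Hence $A^{2hr+h}\supset z(A\cup\dots\cup A^h)=G$.
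\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (ii)]
Combine Lemma \ref{lem:whole} with Proposition \ref{prop:narrow}, applied with $h+1$ in place of $h$.
\end{proof}

\section{Wide and narrow groups}\label{sec:wide}

The arguments below are standard in bounded cohomology. In the amenable case they amount to the one-dimensional case of Kazhdan's theorem on approximate representations \cite{kazhdan}.

\begin{proof}[Proof of Theorem \ref{th:wide}]
We first show that each of the two conditions makes any group wide. Let $\varphi$ be an unbounded quasimorphism. We may assume that $\varphi(1)=0$. Let $C$ bound $|\varphi(xy)-\varphi(x)-\varphi(y)|$, and choose $w\in G$ with $|\varphi(w)|>C$. The sequence $\varphi(w^n)$ is unbounded, and its steps have size at most $2|\varphi(w)|$. So $\eta\varphi/(2|\varphi(w)|)$, taken modulo $1$, is an $\eta$-character with $\eta$-dense image.

If $G/[G,G]$ has infinite exponent, then for each $\eta$ one of its cyclic subgroups has a character with $\eta$-dense image. This character extends to $G/[G,G]$, since $\T$ is divisible.

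For the converses, suppose that $G/[G,G]$ has finite exponent $m$. This holds in particular when $G$ is finitely presented and has no unbounded quasimorphism, because $G$ then has no quotient $\Z$. Let $\eta\le1/(5m)$, and let $\chi$ be an $\eta$-character. Let $c(x,y)\in[-\eta,\eta]$ represent $\chi(x)+\chi(y)-\chi(xy)$. Then
\begin{equation}\label{eq:cocycle}
c(x,y)+c(xy,z)=c(y,z)+c(x,yz),
\end{equation}
since the two sides differ by an integer of absolute value at most $4\eta<1$. It suffices to find $\varphi:G\to[-\eta,\eta]$ such that
\begin{equation}\label{eq:split}
\varphi(xy)=\varphi(x)+\varphi(y)+c(x,y).
\end{equation}
Indeed, $\chi+\varphi$ is then a homomorphism to $\T$, so its values are multiples of $1/m$. The point $1/(2m)$ is therefore at distance at least $1/(2m)-\eta>\eta$ from the image of $\chi$.

\smallskip
\noindent\textit{Case 1:} $G$ is amenable. Define $-\varphi(x)$ as the value of a left-invariant mean on the function $z\mapsto c(x,z)$. Averaging \eqref{eq:cocycle} over $z$ gives \eqref{eq:split}.

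\smallskip
\noindent\textit{Case 2:} $G=\langle s_1,\dots,s_n\mid r_1,\dots,r_\ell\rangle$ has no unbounded quasimorphism. By \eqref{eq:cocycle}, the law
\[
(x,s)(y,t)=(xy,s+t+c(x,y))
\]
makes $G\times\R$ a group in which $\{1\}\times\R$ is central. The map $(x,s)\mapsto\chi(x)+s$ is a homomorphism from this group to $\T$.

Evaluating the relator $r_j$ at the elements $(s_i,0)$ gives $(1,e_j)$, where $|e_j|\le2\eta|r_j|$. Let $B$ be the integer matrix whose entry $B_{ji}$ is the exponent sum of $s_i$ in $r_j$, and let $\sigma_i\in\R$ represent $\chi(s_i)$. Applying the homomorphism above, we find that $B\sigma-e\in\Z^\ell$.

The subspace $V=B\R^n$ is rational, so the integer points outside $V$ stay at a positive distance from it. If $\eta$ is small enough in terms of the presentation, it follows that $B\sigma-e\in V$. Thus $e=B\tau$ for some $\tau\in\R^n$, and the elements $(s_i,-\tau_i)$ satisfy all the relations. They define a homomorphism $x\mapsto(x,\varphi(x))$, which means that \eqref{eq:split} holds. The map $\varphi$ is a quasimorphism, so it is bounded. Finally, $2|\varphi(x)|\le|\varphi(x^2)|+\eta$ gives $\sup|\varphi|\le\eta$.
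\end{proof}

\begin{proof}[Proof of Theorem \ref{th:digraph}]
Let $G$ be a transitive group of automorphisms, fix a vertex $v$, and let $A$ be the set of $x\in G$ such that $(v,xv)$ is an arc. For $i\ge1$, we have $x\in A^i$ if and only if there is a walk of length $i$ from $v$ to $xv$. So $A\cup\dots\cup A^{D+1}=G$, and the exponent is the least $K\ge1$ with $A^K=G$.

The first bound now follows from Theorem \ref{th:upper}. The second follows from Proposition \ref{prop:narrow}, since a finite perfect group is $\frac15$-narrow by Theorem \ref{th:wide} (ii). Finally, in the notation of Lemma \ref{lem:arc}, the Cayley digraph of $\Z/g\Z$ with generators $\alpha,\alpha+1$ has diameter at most $3n-1$ and exponent $g-1=3n^2+2n-1$.
\end{proof}

\section{The functions $E_G$, $S_G$ and $X_G$}\label{sec:s}

As in \cite{cp,llp}, we start from the observation that at most $h$ elements of $A$ are indispensable for representing a given element. In place of averaging over the group, we multiply $h+1$ obstructions together.

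\begin{proof}[Proof of Theorem \ref{th:removal} (i)]
Write $A_a=A\setminus\{a\}$. For $x\in A^h$, the set
\[
N(x)=\{a\in A:x\notin A_a^h\}
\]
has at most $h$ elements. Suppose that there is a set $F\subset A$ of size $2h^2+3h+1$, and for each $a\in F$ an element $g_a\notin A_a^{3h}$.

Let $W$ be the finite set of products of at most $h+1$ of the $g_a$, including the empty product. As $A^h$ is cofinite, we can choose $s\in G$, and then $s'\in G$, so that $(sw)^{-1}$, $(ws')^{-1}$ and $sws'$ lie in $A^h$ for all $w\in W$.

Choose distinct $a_0,\dots,a_h\in F$ uniformly at random, and put
\[
p_i=sg_{a_0}\cdots g_{a_{i-1}},\qquad q_i=g_{a_{i+1}}\cdots g_{a_h}s'.
\]
Conditioning on the $a_j$ with $j\ne i$, we see that $a_i\in N(p_i^{-1})\cup N(q_i^{-1})$ with probability at most $2h/(|F|-h)<1/(h+1)$. Fix a choice for which this happens for no $i$.

The element $x=p_ig_{a_i}q_i$ does not depend on $i$ and lies in $A^h$. Some $a_i$ is therefore outside $N(x)$. For this index,
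\[
g_{a_i}=p_i^{-1}\,x\,q_i^{-1}\in A_{a_i}^{3h},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:removal} (ii)]
Let $Q\subset\mathrm{SO}(3)$ be the stabilizer of a point $v$ of the unit sphere, and let $\rho(x)$ be the spherical distance from $v$ to $xv$. The function $\rho$ is subadditive, and its level sets are the double cosets of $Q$. If $\rho(c)\le\pi/2$, then $\rho(cqc)$ runs through $[0,2\rho(c)]$ as $q$ runs through $Q$. Hence
\[
QcQcQ=\{x:\rho(x)\le2\rho(c)\}.
\]
Choose $a$ and $c$ with $\rho(a)=\pi/2$ and $0<\rho(c)=\theta<\pi/2$, and put $A=Q\cup\{a,c\}$. Then $A^5=G$. The set $A_a^5$ contains a neighbourhood of $1$ in the compact connected group $G$, so $A_a$ is a basis. However, $\rho\le k\theta$ on $A_a^k$, and so $\ord_G^*(A_a)\ge\pi/\theta$. It remains to let $\theta$ tend to $0$.
\end{proof}

\end{document}
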